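\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\mt}{{\mathcal T}}
\newcommand{\ms}{{\mathcal S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The rate of the classical limit\\ for potentials of Sobolev class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum dynamics is known to converge to classical dynamics even when the force is only of
bounded variation \cite{AFFGP}, \cite{FLP}. The proofs use compactness and give no rate.
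We show that Wigner functions converge in $L^2$ at the rate $|\log\hbar|^{-r}$ for bounded potentials
on $\R^d$ with second derivatives in $L^r$, $1<r<\infty$, and at the rate $|\log\hbar|^{-1/2}$
for bounded forces of bounded variation. For time dependent potentials no power of $\hbar$ can serve
as a rate, and the exponent $r$ is optimal if $r\le d/2$.
\end{abstract}

\maketitle

\section{\bf Introduction}

The passage from quantum to classical mechanics is usually described in phase space. Let $U(t)$ be
the propagator of the Schr\"odinger operator $-\frac{\hbar^2}2\Delta+V$ on $L^2(\R^d)$ and let $\Op$
denote Weyl quantization. A function $f$ on $\R^{2d}$ has a {\it quantum evolution} $f^\hbar(t)$,
defined by
\begin{equation}
\label{wig}
\Op\big(f^\hbar(t)\big)=U(t)\Op(f)U(t)^*.
\end{equation}
Up to normalization, $f^\hbar(t)$ is the Wigner function of a solution of the von Neumann equation.
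The function $f$ also has a {\it classical evolution} $f(t)$, in which it is transported along the
solutions of Newton's equations
\begin{equation}
\label{new}
\dot X=\Xi,\qquad\dot\Xi=F(t,X),\qquad F=-\nabla V.
\end{equation}
One would like to know whether $f^\hbar(t)$ tends to $f(t)$ as $\hbar\to0$, and how fast.

For smooth potentials there is a complete asymptotic expansion in powers of $\hbar$, see \cite{BR}.
Lions and Paul \cite{LP} proved weak convergence for Lipschitz forces. Under the same regularity Golse
and Paul \cite{GP1}, \cite{GP2} obtained the rate $\hbar^{1/2}$ in metrics of Wasserstein type.
Rates are also known for the logarithmically Lipschitz fields that arise in the
Vlasov--Poisson system with bounded density, see \cite{La} and \cite{IL}.

For rougher forces, equations \eqref{new} may have many solutions with the same initial point.
Nevertheless, they generate a unique measure preserving flow, defined almost everywhere. This was
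discovered by DiPerna and Lions \cite{DL} for Sobolev fields, and the theory was extended to fields of
bounded variation by Bouchut \cite{Bo} and Ambrosio \cite{A}.

Ambrosio, Figalli, Friesecke, Giannoulis, and Paul \cite{AFFGP} proved that this flow is the classical
limit of the Schr\"odinger equation. They considered bounded Lipschitz potentials with gradient of
bounded variation, to which repulsive Coulomb terms may be added, and showed that most wave packets
follow the flow. Figalli, Ligab\`o, and Paul \cite{FLP} proved weak convergence for mixed states.
Both proofs identify the limit by compactness and uniqueness, and so they give no error estimate.
Strong convergence for certain rough potentials and special initial data was studied in \cite{AP}.
As far as we know, the problem of finding a rate for general Sobolev forces, or for forces of bounded
variation, has remained open.

Here we solve this problem. Let $f$ be a bounded function with compact support and with an
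arbitrarily small amount of smoothness in $L^2$; the indicator function of a ball will do.
We prove that if $V$ is bounded and belongs locally to $W^{2,r}$, $1<r<\infty$, then on every finite time
interval
\begin{equation}
\label{rate}
\big\|f^\hbar(t)-f(t)\big\|_{L^2}\le\const|\log\hbar|^{-r}.
\end{equation}
For the potentials of \cite{AFFGP} and \cite{FLP}, with $f$ supported away from the Coulomb
singularities, we obtain the bound $\const|\log\hbar|^{-1/2}$. There are corresponding estimates in the
trace norm and for wave packets. The potential may depend on time, provided that the
trajectories which carry $f$ have bounded velocities. In this generality the exponent in \eqref{rate} cannot
be increased if $r\le d/2$, and for no finite $r$ can the right-hand side be replaced with a power of
$\hbar$. We do not determine the best exponent in the remaining cases, and our examples use the
dependence on time.

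The proof has two parts. First we show that the Husimi functions of evolved wave packets satisfy the
classical continuity equation up to a small flux. The total size of this flux is controlled by a trace
norm, which we estimate by separating the variables in the Taylor remainder of $V$. For this we use
Peller's method of placing the dyadic pieces of a divided difference in an integral projective tensor
product \cite{Pe1}, \cite{Pe2}; as in \cite{NP}, a neighborhood of the diagonal is treated separately.
Then we test the equation against the logarithm of the distance to a classical trajectory.
This functional is due to Crippa and De Lellis \cite{CD}; see \cite{S} for a version for continuity
equations and \cite{BN} for the optimality of logarithmic estimates for general Sobolev fields.
We give different weights to positions and velocities, as was done for classical problems in \cite{BBC}
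and \cite{I}. This doubles the exponent and makes forces of bounded variation accessible.

Notation and background are gathered in \S 2. Wave packets are treated in \S 3 and mixed states in
\S 4. The examples are constructed in \S 5, and \S 6 lists the questions that we leave open.

\section{\bf Preliminaries}

Throughout, $0<\hbar<1/3$ and
$$
h=2\pi\hbar,\qquad\e=\hbar^{1/2},\qquad\lambda=\log(1/\hbar).
$$
Points of $\R^{2d}$ are denoted by $z=(x,\xi)$ and by $w$. We write $\bS_1$ for the trace class and
$\bS_2$ for the Hilbert--Schmidt class.

\medskip

{\bf Wave packets and quantization.} Fix a real even function $\f\in C^\infty(\R^d)$, supported
in the unit ball, with $\|\f\|_{L^2}=1$. Put $\f^\e(y)=\e^{-d/2}\f(y/\e)$ and
$$
\f_z(y)=\f^\e(y-x)e^{{\rm i}\xi\cdot y/\hbar},\qquad P_z=(\cdot,\f_z)\f_z.
$$
By Plancherel's theorem,
\begin{equation}
\label{res}
h^{-d}\int|(\psi,\f_z)|^2\,dz=\|\psi\|^2_{L^2},\qquad\psi\in L^2(\R^d).
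\end{equation}
Applying this and the Cauchy--Schwarz inequality to each term of the Schmidt expansion, we get
\begin{equation}
\label{tr}
h^{-d}\int|(A\f_w,\f_w)|\,dw\le\|A\|_{\bS_1},\qquad A\in\bS_1.
\end{equation}

The map $h^{d/2}\Op$ is unitary from $L^2(\R^{2d})$ onto $\bS_2$; see \cite{Fo} for this and for
formula \eqref{aw} below. In particular, \eqref{wig} defines a unitary evolution on $L^2(\R^{2d})$.
We also use the operators
$$
\mt_f=h^{-d}\int f(z)P_z\,dz.
$$
By \eqref{res}, $\mt_f$ is a compression of multiplication by $f$. Hence $\mt_f^2\le\mt_{f^2}$ for real
bounded $f$. For $f\in L^2$,
\begin{equation}
\label{aw}
\mt_f=\Op(\ms f),
\end{equation}
where $\ms$ is the Fourier multiplier with symbol $\Theta(\e p,\e q)$ and
$$
\Theta(p,q)=\int\f(y+q/2)\f(y-q/2)e^{{\rm i}p\cdot y}\,dy.
$$
This is a real Schwartz function, $\Theta(0)=1$, and $|\Theta|<1$ away from the origin, because a
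nontrivial phase space translation has no eigenvectors. Therefore $\inf\Theta>-1$ and
$(1-\Theta)^2\le\const(1-\Theta^2)$. Thus $\ms$ is a contraction and
\begin{equation}
\label{def}
\|f-\ms f\|_{L^2}^2\le\const\big(\|f\|_{L^2}^2-\|\ms f\|_{L^2}^2\big).
\end{equation}
Moreover, $|(\f_w,\f_{w+z})|=|\Theta(\xi/\e,x/\e)|$, whence
\begin{equation}
\label{mom}
h^{-d}\int|z-w|\,|(\f_w,\f_z)|^2\,dz\le\const\e.
\end{equation}

\medskip

{\bf Besov and Sobolev classes.} For $0<\s<1$ we norm the Besov class $B^\s_{2\infty}$ by
$$
\|F\|_\s=\|F\|_{L^2}+\sup_{y\ne0}|y|^{-\s}\|F(\cdot+y)-F\|_{L^2}.
$$
Let $V\in W^{1,2}(\R^d)$ and let $V=\sum_{n\ge0}V_n$ be its inhomogeneous Littlewood--Paley
decomposition. The Fourier transform of $V_n$ is supported in the ball of radius $2^{n+1}$, and
\begin{equation}
\label{lp}
\|\nabla V_n\|_{L^2}\le\const2^{-n\s}\|\nabla V\|_\s,\quad n\ge0,\qquad
\|V_n\|_{L^2}\le\const2^{-n}\|\nabla V_n\|_{L^2},\quad n\ge1.
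\end{equation}

If $F$ has bounded variation, then $\|\nabla F\|_{L^1}$ stands for the total variation of the measure
$\nabla F$. For functions supported in a fixed ball we have
\begin{equation}
\label{bv}
\|F\|_{1/2}\le\const\big(\|F\|_{L^\infty}+\|\nabla F\|_{L^1}\big)
\end{equation}
and
\begin{equation}
\label{gn}
\|\nabla V\|_\s\le\const\big(\|V\|_{L^\infty}+\|\nabla^2V\|_{L^r}\big),\qquad
\s=\frac{r-1}{2r-1},\quad r>1.
\end{equation}
Both follow from H\"older's inequality and the bound
$\|F(\cdot+y)-F\|_{L^1}\le|y|\,\|\nabla F\|_{L^1}$. For \eqref{gn} one also uses the Gagliardo--Nirenberg
inequality $\|\nabla V\|_{L^{2r}}^2\le\const\|V\|_{L^\infty}\|\nabla^2V\|_{L^r}$.

Let $g$ be the Hardy--Littlewood maximal function of $|\nabla F|$. Then for all $x$ and $x'$ outside a
null set,
\begin{equation}
\label{haj}
|F(x)-F(x')|\le\const|x-x'|\big(g(x)+g(x')\big),
\end{equation}
see, e.g., \cite{CD}. Recall that $\|g\|_{L^r}\le\const\|\nabla F\|_{L^r}$ for $r>1$, and that the measure
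of $\{g>u\}$ is at most $\const\|\nabla F\|_{L^1}/u$.

\medskip

{\bf Quantum and classical dynamics.} Let $V$ be a real function in $L^1([0,T];L^2_{\rm loc})$ and let
$H(t)=-\frac{\hbar^2}2\Delta+V(t)$. A {\it propagator in an open set} $\Omega\subset\R^d$ is a strongly
continuous family of unitary operators $U(t)$ on $L^2(\R^d)$, with $U(0)=I$, such that for all
$\psi\in L^2$ and $\psi_1\in C_c^\infty(\Omega)$ the function $(U(t)\psi,\psi_1)$ is absolutely continuous and
$$
{\rm i}\hbar\frac d{dt}(U(t)\psi,\psi_1)=(U(t)\psi,H(t)\psi_1).
$$
Only the values of $V$ in $\Omega$ matter here. If $V\in L^1([0,T];L^\infty)$, the Dyson series gives a
propagator in $\R^d$.

Let $K\subset\R^{2d}$ be measurable and let $R\ge1$. A measurable map
$Z=(X,\Xi):[0,T]\times K\to\R^{2d}$ will be called an {\it $R$-bundle of trajectories} if

(a) for almost every $w$, $Z(\cdot,w)$ is an absolutely continuous solution of \eqref{new} with
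$Z(0,w)=w$;

(b) $|\Xi|\le R$ and $|X|\le R(1+T)$;

(c) for each $t$, $Z(t,\cdot)$ is, modulo null sets, a measure preserving bijection of $K$ onto a set
$K_t$.

\noindent
If $f$ vanishes outside $K$, its classical evolution is given by $f(t)\big(Z(t,w)\big)=f(w)$, with
$f(t)=0$ outside $K_t$.

Bundles are supplied by the theorem of DiPerna, Lions, and Ambrosio: a compactly supported
divergence free field of class $L^1([0,T];BV)$ has a unique measure preserving flow, which is invertible
modulo null sets (see \cite{DL}, \cite{A}, and the survey \cite{AC}).

\section{\bf The case of wave packets}

In this section and in Theorem \ref{mix} we make the following assumptions. Let $1\le r<\infty$,
$0<\s<1$, and $a=\s/10$. The potential $V\in L^1([0,T];W^{1,2}(\R^d))$ is real and the quantities
$$
G=\int_0^T\|\nabla^2V(t)\|_{L^r}\,dt,\qquad D=\int_0^T\|\nabla V(t)\|_\s\,dt
$$
are finite. We are given an $R$-bundle $Z$ on a set $K$, and a propagator $U$ in an open set $\Omega$ that
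contains the closed ball of radius $2\hbar^a$ about each point $X(t,w)$. Finally, $1+T\le a\lambda$.
Constants may depend on $d$, $r$, $\s$, $R$, and $\f$, but not on $\hbar$, $T$, or $V$. Put
$$
\delta=(1+D)\hbar^a+\left\{\begin{array}{ll}
\big((1+T)G\lambda^{-2}\big)^r,&r>1,\\[.2cm]
(1+T)G\lambda^{-1},&r=1.\end{array}\right.
$$

The {\it Husimi function} of the packet issued from $w$ is
$$
m(t,w,z)=h^{-d}\big|(U(t)\f_w,\f_z)\big|^2.
$$
It follows from \eqref{res} that this kernel is doubly stochastic:
\begin{equation}
\label{ds}
\int m(t,w,z)\,dz=\int m(t,w,z)\,dw=1.
\end{equation}

\begin{thm}
\label{pack}
Under the above assumptions,
$$
\int_K\,\int_{|z-Z(T,w)|>\hbar^a}m(T,w,z)\,dz\,dw\le\const\delta.
$$
\end{thm}

The proof rests on a continuity equation for $m$. Put $b(t,z)=(\xi,F(t,x))$.

\begin{thm}
\label{flux}
On the set of those $z=(x,\xi)$ for which the closed ball of radius $\e$ about $x$ lies in $\Omega$, the
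function $m$ is absolutely continuous in $t$ and satisfies
\begin{equation}
\label{ce}
\partial_tm+\dv_z(bm)=\dv_zE,
\end{equation}
where $E=E(t,w,z)$ is a vector field such that
\begin{equation}
\label{E}
\int|E(t,w,z)|\,dw\le\const\e+e(t,x),\qquad\|e(t)\|_{L^2(\R^d)}\le\const\e^\s\|F(t)\|_\s.
\end{equation}
For each $w$, the functions $\partial_tm$ and $E$ are locally integrable in $(t,z)$, and the divergences
are taken in the sense of distributions.
\end{thm}

We begin by separating the variables in the Taylor remainder.

\begin{lem}
\label{tay}
Let $V\in W^{1,2}(\R^d)$ and $\nabla V\in B^\s_{2\infty}$. Then for almost all $(y,y')$ with $|y-y'|\le2\e$,
$$
V(y)-V(y')-(y-y')\cdot\nabla V(y)=(y-y')\cdot\Gamma(y,y'),
$$
where the vector function $\Gamma$ has the form
\begin{equation}
\label{rep}
\Gamma(y,y')=\int_{\R^d}\big(\alpha(y,\eta)+\beta(y',\eta)\big)e^{{\rm i}\eta\cdot(y-y')}\,d\eta
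\end{equation}
and
\begin{equation}
\label{cost}
\int_{\R^d}\big(\|\alpha(\cdot,\eta)\|_{L^2}+\|\beta(\cdot,\eta)\|_{L^2}\big)\,d\eta
\le\const\e^\s\|\nabla V\|_\s.
\end{equation}
\end{lem}

\Pf Call the left-hand side of \eqref{cost} the size of representation \eqref{rep}. Choose
$\theta\in C_c^\infty(\R^d)$ with $\theta(u)=1$ for $|u|\le2$. Write $u=y-y'$ and $\e_n=\min\{\e,2^{-n}\}$.
The Taylor remainder of $V_n$ is equal to
\begin{equation}
\label{spl}
u\cdot A_n(y,u)+\big(1-\theta(u/\e_n)\big)\big(V_n(y)-V_n(y')-u\cdot\nabla V_n(y)\big),
\end{equation}
where
$$
A_n(y,u)=\theta(u/\e_n)\int_0^1\big(\nabla V_n(y-su)-\nabla V_n(y)\big)\,ds.
$$
The function $u\mapsto A_n(\cdot,u)$ is supported in a ball of radius $\const\e_n$. Since
$2^n\e_n\le1$, Bernstein's inequality gives
$$
\|\nabla_u^jA_n(\cdot,u)\|_{L^2}\le\const\e_n^{-j}\,2^n\e_n\|\nabla V_n\|_{L^2},\qquad0\le j\le d+1.
$$
Hence the $L^2$ norm of its Fourier transform in $u$, evaluated at $\eta$, is at most
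$$
\const\e_n^d(1+\e_n|\eta|)^{-d-1}\,2^n\e_n\|\nabla V_n\|_{L^2}.
$$
By Fourier inversion, $A_n(y,y-y')$ has a representation of size at most
$\const2^n\e_n\|\nabla V_n\|_{L^2}$.

If $2^{-n}\ge\e$, the second term in \eqref{spl} vanishes for $|u|\le2\e$. Otherwise $n\ge1$, and for
$|u|\le2\e$ this term is the scalar product of $u$ with
\begin{equation}
\label{far}
2^nk(2^nu)\big(V_n(y)-V_n(y')\big)-\big(\theta(u/\e)-\theta(2^nu)\big)\nabla V_n(y),
\end{equation}
where $k(u)=(1-\theta(u))u/|u|^2$. Now
$$
k(u)=\sum_{j\ge0}2^{-j}k_0(2^{-j}u),\qquad k_0(u)=\big(\theta(u/2)-\theta(u)\big)\frac u{|u|^2},
$$
and $k_0\in C_c^\infty$. Dilations preserve the $L^1$ norm of the Fourier transform, so $k$ has an
integrable Fourier transform. By \eqref{lp}, function \eqref{far} has a representation of size at most
$\const\|\nabla V_n\|_{L^2}$.

We add these representations over $n$. The series converge in $L^2_{\rm loc}(\R^{2d})$, and by \eqref{lp} the
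total size does not exceed
$$
\const\sum_{n\ge0}\min\{2^n\e,1\}\,2^{-n\s}\|\nabla V\|_\s\le\const\e^\s\|\nabla V\|_\s.\quad\bl
$$

\medskip

{\bf Proof of Theorem \ref{flux}.} Put $\psi=U(t)\f_w$, so that $m=h^{-d}(P_z\psi,\psi)$. Since
$\f_z\in C_c^\infty(\Omega)$,
$$
\partial_tm=h^{-d}\Big(\frac{\rm i}\hbar[H,P_z]\psi,\psi\Big),\qquad
[H,P_z]=(\cdot,\f_z)H\f_z-(\cdot,H\f_z)\f_z.
$$
We identify operators with their kernels. Thus
$$
P_z(y,y')=\f^\e(y-x)\f^\e(y'-x)e^{{\rm i}\xi\cdot(y-y')/\hbar}.
$$
On this kernel and its derivatives $\nabla_y+\nabla_{y'}$ acts as $-\nabla_x$. Therefore the kinetic energy
contributes to $\frac{\rm i}\hbar[H,P_z]$ the kernel
$$
-\frac{{\rm i}\hbar}2(\Delta_y-\Delta_{y'})P_z=\dv_x\Big(\frac{{\rm i}\hbar}2(\nabla_y-\nabla_{y'})P_z\Big)
=\dv_x(-\xi P_z+L_z),
$$
where
$$
L_z(y,y')=\frac{{\rm i}\hbar}2\big(\nabla\f^\e(y-x)\,\f^\e(y'-x)-\f^\e(y-x)\,\nabla\f^\e(y'-x)\big)
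e^{{\rm i}\xi\cdot(y-y')/\hbar}.
$$
Each component of $L_z$ has trace norm at most $\hbar\|\nabla\f^\e\|_{L^2}=\const\e$.

Let $\Gamma$ be the function that Lemma \ref{tay} associates with $V(t)$. It is given by explicit linear
formulae, so it is measurable in $t$. On the support of $P_z$ we have $|y-y'|\le2\e$, and
$\nabla_\xi P_z=\frac{\rm i}\hbar(y-y')P_z$. Hence the potential energy contributes
$$
\frac{\rm i}\hbar\big(V(y)-V(y')\big)P_z=\dv_\xi\big(-F(x)P_z+M_z\big),
$$
where
$$
M_z(y,y')=\big(F(x)-F(y)+\Gamma(y,y')\big)P_z(y,y').
$$
Formula \eqref{rep} expresses $M_z$ through operators of rank one. So the sum of the trace norms of its
components is at most
$$
e(t,x)=d\,\big\|(F(x)-F)\f_z\big\|_{L^2}
+d\int\big(\|\alpha(\cdot,\eta)\f_z\|_{L^2}+\|\beta(\cdot,\eta)\f_z\|_{L^2}\big)\,d\eta,
$$
which does not depend on $\xi$. We have $\int\|v\f_z\|^2_{L^2}\,dx=\|v\|^2_{L^2}$ for every $v\in L^2$, and
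$$
\int\big\|(F(x)-F)\f_z\big\|^2_{L^2}\,dx=\int\f^\e(u)^2\|F(\cdot+u)-F\|_{L^2}^2\,du\le\e^{2\s}\|F\|_\s^2.
$$
Minkowski's inequality and \eqref{cost} now give the required bound for $e$.

Put
$$
E=h^{-d}\operatorname{Re}\big((L_z\psi,\psi),\,(M_z\psi,\psi)\big).
$$
All kernels above are square integrable and have compact support, so the differentiations in $x$ and $\xi$
commute with the pairing with $\psi$. This proves \eqref{ce}. The first inequality in \eqref{E} is
\eqref{tr}, applied to the components of $U(t)^*L_zU(t)$ and $U(t)^*M_zU(t)$. Local integrability follows
from the bounds $|E|\le h^{-d}(\const\e+e)$ and $|\partial_tm|\le2h^{-d}\hbar^{-1}\|H(t)\f_z\|_{L^2}$. $\bl$

\medskip

{\bf Proof of Theorem \ref{pack}.} Put $\Lambda=a\lambda$ and $\kappa=\Lambda/(1+T)$. Then
$1\le\kappa\le\Lambda$ and $e^{-\Lambda}=\hbar^a$. Writing $X=X(t,w)$ and $\Xi=\Xi(t,w)$, we define
$$
N=\big(\kappa^2|x-X|^2+|\xi-\Xi|^2\big)^{1/2},\qquad\ell=\log N+3\Lambda-\kappa t,\qquad
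\chi=\gamma(\ell/\Lambda)^r.
$$
Here $\gamma$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with
$0\le\gamma'\le2$. Note that
\begin{equation}
\label{rng}
\ell\le\Lambda\ \Longrightarrow\ |z-Z|\le N\le\hbar^a,\qquad\qquad\ell\ge0\ \Longrightarrow\ N\ge\hbar^{3a}.
\end{equation}
Let $\pi_t$ be the measure $m(t,w,z)\,dw\,dz$ on $K\times\R^{2d}$ and let $J(t)=\int\chi\,d\pi_t$. By
\eqref{rng}, it is enough to show that $J(T)\le\const\delta$.

All the points $z$ with $\ell\le\Lambda$ lie in the set
$$
Q=\big\{|x|\le(R+1)(1+T),\ |\xi|\le R+1\big\},
$$
whose measure is at most $\const\lambda^d$. The set $K$ is also contained in $Q$. If $t=0$ and $\chi\ne0$,
then $|z-w|\ge\hbar^{3a}/\kappa$. Hence by \eqref{mom},
\begin{equation}
\label{J0}
J(0)\le\const\lambda^{d+1}\e\hbar^{-3a}\le\const\hbar^a.
\end{equation}

For almost every $w$ the function $1-\chi$ is absolutely continuous in $t$ and of class $C^1$ in $z$. By
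\eqref{rng}, it has compact support in the region where Theorem \ref{flux} applies. Using it as a test
function and taking \eqref{ds} into account, we obtain
\begin{equation}
\label{test}
\frac d{dt}\int\chi m\,dz=\int(\partial_t\chi+b\cdot\nabla_z\chi)\,m\,dz-\int\nabla_z\chi\cdot E\,dz.
\end{equation}
Since $|\nabla_z\ell|\le\kappa/N$, we have $|\nabla_z\chi|\le2r\hbar^{-3a}$. As $\e^\s=\hbar^{5a}$, it follows
from \eqref{E} that
\begin{equation}
\label{err}
\int_0^T\!\!\int_K\int_Q|\nabla_z\chi|\,|E|\,dz\,dw\,dt\le\const\hbar^{-3a}\lambda^d(T\e+D\e^\s)
\le\const(1+D)\hbar^a.
\end{equation}
Next, $\kappa|x-X|\,|\xi-\Xi|\le N^2$, and so
$$
\partial_t\ell+b\cdot\nabla_z\ell
=-\kappa+\frac{\kappa^2(x-X)\cdot(\xi-\Xi)+(\xi-\Xi)\cdot\big(F(x)-F(X)\big)}{N^2}\le\frac{|F(x)-F(X)|}N.
$$
Let $\Sigma=\Sigma_t$ be the set of pairs $(w,z)$ with $w\in K$ and $0<\ell<\Lambda$. From
\eqref{J0}--\eqref{err} we conclude that
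\begin{equation}
\label{ineq}
J(t)\le\const(1+D)\hbar^a+\frac{2r}\Lambda\int_0^t\Phi(s)\,ds,\qquad
\Phi(t)=\int_\Sigma\chi^{1-1/r}\,\frac{|F(x)-F(X)|}N\,d\pi_t
\end{equation}
(for $r=1$ the factor $\chi^{1-1/r}$ is omitted).

For every nonnegative function $v$ on $\R^d$,
\begin{equation}
\label{marg}
\int_\Sigma\big(v(x)+v(X)\big)\,d\pi_t\le2\int_Qv(x)\,dz\le\const\int_{|x|\le(R+1)(1+T)}v(x)\,dx.
\end{equation}
Indeed, in the first term we integrate in $w$ and use \eqref{ds}. In the second term we integrate in $z$
and use properties (b) and (c) of the bundle. In particular, \eqref{haj} holds for the pair $x$, $X$ at
$\pi_t$-almost every point of $\Sigma$. Since $|x-X|\le N/\kappa$, this gives
\begin{equation}
\label{pt}
\frac{|F(x)-F(X)|}N\le\frac{\const}\kappa\big(g(x)+g(X)\big).
\end{equation}

Let $r>1$. By \eqref{pt}, \eqref{marg}, and H\"older's inequality,
$$
\Phi(t)\le\const\kappa^{-1}\|\nabla^2V(t)\|_{L^r}J(t)^{1-1/r}.
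$$
Denote by $Y(t)$ the bound for $J(t)$ in \eqref{ineq}. Since $J\le Y$, we have
$$
\big(Y^{1/r}\big)'(t)\le\const(\kappa\Lambda)^{-1}\|\nabla^2V(t)\|_{L^r}.
$$
We integrate and recall that $\kappa\Lambda=a^2\lambda^2/(1+T)$. The result is $J(T)\le\const\delta$.

Let $r=1$. Put $B=\|\nabla^2V(t)\|_{L^1}$; we may assume that $B>0$, since otherwise $\Phi(t)=0$.
By \eqref{pt}, \eqref{marg}, and the weak type inequality, the part of $\Sigma$ on which both $g(x)$ and $g(X)$
are at most $B/\hbar$ contributes to $\Phi(t)$ no more than
$$
\frac{\const}\kappa\int_0^{B/\hbar}\min\{\lambda^d,B/u\}\,du\le\const\frac{B\lambda}\kappa.
$$
By \eqref{marg} again, the rest of $\Sigma$ has $\pi_t$-measure at most $\const\hbar$. There we bound the
integrand by $\hbar^{-3a}(|F(x)|+|F(X)|)$. The Cauchy--Schwarz inequality and \eqref{marg} show that this part
contributes at most $\const\hbar^{1/2-3a}\|F(t)\|_{L^2}$. Substituting both bounds in \eqref{ineq}, we find that
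$$
J(T)\le\const\Big((1+D)\hbar^a+\frac{G\lambda}{\kappa\Lambda}\Big)\le\const\delta.\quad\bl
$$

\section{\bf The case of mixed states}

Theorem \ref{pack} only locates the wave packets. We now turn it into an estimate in norm, using the
fact that both evolutions preserve the $L^2$ norm.

\begin{thm}
\label{mix}
Suppose that the assumptions of {\em\S 3} hold and that $0<s<1$. Let $f$ be a real function on $\R^{2d}$ that
vanishes outside $K$ and satisfies $\|f\|_{L^\infty}+\|f\|_s\le1$. Then
\begin{equation}
\label{L2}
\big\|f^\hbar(T)-f(T)\big\|_{L^2}\le\const\big(\delta+\hbar^{as/2}\big)^{1/2}
\end{equation}
and
\begin{equation}
\label{L1}
h^d\big\|U(T)\mt_{f^2}U(T)^*-\mt_{f(T)^2}\big\|_{\bS_1}\le\const\big(\delta+\hbar^{as/2}\big)^{1/2}.
\end{equation}
The constants may also depend on $s$.
\end{thm}

\Pf Write $U=U(T)$, $m=m(T,w,z)$, $f_T=f(T)$, and let $\Psi:K_T\to K$ be the inverse of $Z(T,\cdot)$. We first
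reverse time. Let $C$ be complex conjugation and let $z^-=(x,-\xi)$, so that $C\f_z=\f_{z^-}$. Then
$CU(T-t)U^*C$ is a propagator in $\Omega$ for the potential $V(T-t)$. The curves $Z(T-t,\Psi(z))^-$,
$z\in K_T$, form an $R$-bundle for this potential. Applied to these data, Theorem \ref{pack} says that
\begin{equation}
\label{back}
\int_{K_T}\int_{|w-\Psi(z)|>\hbar^a}m\,dw\,dz\le\const\delta.
\end{equation}

Consider the number
$$
I=\|f\|_{L^2}^2-h^d\trace\big(U\mt_fU^*\mt_{f_T}\big)
=\int_{K_T}\int f_T(z)\big(f(\Psi(z))-f(w)\big)\,m\,dw\,dz.
$$
Let $\tilde f$ be a mollification of $f$ at the scale $\hbar^{a/2}$. Then
$$
\|\tilde f\|_{L^\infty}\le1,\qquad\|\nabla\tilde f\|_{L^\infty}\le\const\hbar^{-a/2},\qquad
\|f-\tilde f\|_{L^2}\le\const\hbar^{as/2}.
$$
Replace $f$ with $\tilde f$ in the difference $f(\Psi(z))-f(w)$. By \eqref{ds} and the Cauchy--Schwarz
inequality, the integral changes by at most $2\|f-\tilde f\|_{L^2}$. After that the region
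$|w-\Psi(z)|\le\hbar^a$ contributes at most $\const\hbar^{a/2}\|f\|_{L^1}\le\const\hbar^{a/2}\lambda^d$, and
its complement is covered by \eqref{back}. Consequently,
\begin{equation}
\label{I}
I\le\const\big(\delta+\hbar^{as/2}\big).
\end{equation}

Since $\|f_T\|_{L^2}=\|f\|_{L^2}$, expanding the square and using \eqref{aw} gives
\begin{equation}
\label{id}
h^d\big\|U\mt_fU^*-\mt_{f_T}\big\|_{\bS_2}^2+\big(\|f\|^2_{L^2}-\|\ms f\|^2_{L^2}\big)
+\big(\|f_T\|^2_{L^2}-\|\ms f_T\|^2_{L^2}\big)=2I.
\end{equation}
All three terms on the left are nonnegative. By \eqref{def},
$$
\big\|f^\hbar(T)-f_T\big\|_{L^2}\le\|f-\ms f\|_{L^2}+h^{d/2}\big\|U\mt_fU^*-\mt_{f_T}\big\|_{\bS_2}
+\|\ms f_T-f_T\|_{L^2}\le\const I^{1/2}.
$$
Together with \eqref{I} this proves \eqref{L2}.

For \eqref{L1} we pass through square roots, as in \cite{CLS}. The operators $\mt_{f^2}-\mt_f^2$ and
$\mt_{f_T^2}-\mt_{f_T}^2$ are nonnegative. Their traces, multiplied by $h^d$, are the second and the third
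terms in \eqref{id}. Moreover,
$$
h^d\big\|U\mt_f^2U^*-\mt_{f_T}^2\big\|_{\bS_1}\le2\|f\|_{L^2}\,h^{d/2}\big\|U\mt_fU^*-\mt_{f_T}\big\|_{\bS_2}.
$$
So the left-hand side of \eqref{L1} is at most $2I+2(2I)^{1/2}$. It remains to note that $I\le2$. $\bl$

\medskip

We can now deduce the estimates announced in the introduction.

\begin{thm}
\label{main}
Let $T>0$ and $1\le r<\infty$. Suppose that the real potential $V$ satisfies one of the following
conditions:

{\em(i)} $r>1$, $V$ does not depend on time, and $V\in L^\infty\cap W^{2,r}_{\rm loc}$;

{\em(ii)} $V\in L^1([0,T];W^{1,\infty})$, and $\nabla V$ belongs to $L^1([0,T];W^{1,r}_{\rm loc})$ if $r>1$
and to $L^1([0,T];BV_{\rm loc})$ if $r=1$.

\noindent
Let $f$ be a bounded compactly supported function of class $B^s_{2\infty}$ for some $s\in(0,1)$. Then, with a
constant independent of $\hbar$,
$$
\sup_{0\le t\le T}\big\|f^\hbar(t)-f(t)\big\|_{L^2}\le\const\left\{\begin{array}{ll}
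|\log\hbar|^{-r},&r>1,\\[.2cm]|\log\hbar|^{-1/2},&r=1.\end{array}\right.
$$
\end{thm}

\Pf We may assume that $f$ is real and $\hbar$ is small. Let $K$ be a ball containing the support of $f$.
Multiply the Hamiltonian $|\xi|^2/2+V$ by a smooth cutoff function equal to 1 on a much larger ball. The
corresponding Hamiltonian field has a measure preserving flow, by the theorem quoted at the end of \S 2.

As long as a trajectory issued from $K$ stays in the larger ball, its velocity has a bound that does not
depend on that ball. In case (ii) this holds because $|\dot\Xi|\le\|F(t)\|_{L^\infty}$. In case (i) it follows
from conservation of energy. The latter holds along almost every trajectory, as one sees by mollifying the
truncated Hamiltonian, whose gradient is in $L^2$ by \eqref{gn}. Hence, if the larger ball is large enough,
almost no trajectory issued from $K$ leaves it before time $T$. These trajectories form an $R$-bundle on
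each interval $[0,t]$, $t\le T$, with one and the same $R$.

Let $\Omega$ be the ball of radius $R(1+T)+3$, and multiply $V$ by a cutoff function equal to 1 on
$\Omega$. Then $G<\infty$, and $D<\infty$ for a suitable $\s$ by \eqref{gn} or \eqref{bv}. Now apply
\eqref{L2} on the interval $[0,t]$ to a multiple of $f$. $\bl$

\medskip

{\bf Remark 1.} Since the quantum evolution is unitary on $L^2$, the initial symbol may be replaced with any
function $f_0^\hbar$, for instance with the symbol of a positive operator. The error then increases by at most
$\|f_0^\hbar-f\|_{L^2}$. If $f\ge0$ is as in Theorem \ref{main}, then $f^{1/2}\in B^{s/2}_{2\infty}$. So by
\eqref{L1}, $h^d\|U(t)\mt_fU(t)^*-\mt_{f(t)}\|_{\bS_1}$ tends to zero at the rates given in that theorem.

\medskip

{\bf Remark 2.} Theorem \ref{mix} uses the Schr\"odinger equation only near the trajectories. Thus we
may add repulsive Coulomb pair interactions to a time independent potential satisfying (i) or (ii), provided
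that the support of $f$ does not meet their singular set. Indeed, conservation of energy keeps the
trajectories at a positive distance from this set, and we can exclude a neighborhood of it from $\Omega$.

\medskip

{\bf Remark 3.} If $V$ satisfies (i) and has compact support, then $R$ can be chosen independently of $T$,
while $G$ and $D$ are proportional to $T$. By \eqref{L2}, the error at time $T$ is at most
$\const\big((1+T)/|\log\hbar|\big)^r$. So the classical approximation is valid for $T=o(|\log\hbar|)$.

\section{\bf Lower estimates}

For $r>1$ and fixed $V$ and $f$, the right-hand side of \eqref{L2} is $O(|\log\hbar|^{-r})$. The next
theorem shows that this cannot be improved if $r\le d/2$, and that a power of the logarithm is unavoidable
for every $r$.

\begin{thm}
\label{low}
Let $1<r<\infty$ and $\nu=\max\{r,2r-d/2\}$. Let $\omega$ be a positive function with $\omega(\hbar)\to0$ as
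$\hbar\to0$. Then there exist a real potential $V\in L^1([0,1];L^\infty\cap W^{2,r})$ supported in a fixed
ball, a bundle of trajectories on a set $K$, a real function $f\in L^\infty\cap W^{1,1}$ vanishing outside $K$,
and a sequence $\hbar_j\to0$ such that
$$
\big\|f^{\hbar_j}(1)-f(1)\big\|_{L^2}\ge\omega(\hbar_j)\,|\log\hbar_j|^{-\nu}.
$$
\end{thm}

By \eqref{bv} and \eqref{gn}, Theorem \ref{mix} applies to these data, after $f$ is normalized. If $r>d$,
then $V$ also satisfies condition (ii) of Theorem \ref{main}, by the Sobolev embedding theorem.

We shall make $f(1)$ oscillate at a scale on which $f^\hbar(1)$ cannot oscillate. The oscillations are
produced by the following lemma.

\begin{lem}
\label{map}
There are absolute constants $A\ge1$ and $c>0$ such that for every $n\ge2$ one can find
$\theta_1,\dots,\theta_n\in\R$ with the following property. Put
$$
p_k(y)=\frac An\sin(ny+\theta_k),\quad1\le k<n,\qquad p_n(y)=\sin(ny+\theta_n),
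$$
and define $y_{n+1}$ as a function of $(y_0,y_1)\in\R^2$ by the recurrence $y_{k+1}=-y_{k-1}+p_k(y_k)$. Then
$$
\int_0^1\!\!\int_0^1\big|y_{n+1}(y_0+e^{-n},y_1+e^{-n})-y_{n+1}(y_0,y_1)\big|^2\,dy_0\,dy_1\ge c.
$$
\end{lem}

We postpone its proof to the end of the section.

\medskip

{\bf Proof of Theorem \ref{low}.} Constants in this proof depend only on $d$ and $r$.

We start with a single trap. Let $e_1$ be the first coordinate vector and consider in $\R^d$ the recurrence
\begin{equation}
\label{rec}
y_{k+1}=-y_{k-1}+p_k(y_k\cdot e_1)e_1,\qquad1\le k\le n.
\end{equation}
Since $\sum_k\|p_k\|_{L^\infty}\le A+1$, the coordinates of all the $y_k$ exceed in modulus the largest
coordinate of the pair $(y_0,y_1)$ by at most $A+1$. The same is true of the pair $(y_n,y_{n+1})$.

Put $B=A+3$. Choose $\zeta\in C_c^\infty((-9B,9B)^d)$ equal to 1 on $[-8B,8B]^d$, and
$f_*\in C_c^\infty((-3B,3B)^{2d})$ equal to $x\cdot e_1$ on $[-2B,2B]^{2d}$, both real. Let $q_k$ be the
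primitive of $p_k$ with mean zero and let
$$
W_k(y)=\zeta(y)\big(|y|^2-q_k(y\cdot e_1)\big).
$$
The $C^1$ norms of the $W_k$ are uniformly bounded, and $\sum_k\|W_k\|_{C^2}\le\const n$.

Let $0<\rho\le1/n$, $\tau=1/(n+1)$, and $t_k=1-k\tau$. Consider a particle that moves freely on the time
interval $[0,1]$, except that at each time $t_k$, $1\le k\le n$, its velocity jumps by
$-\rho\tau^{-1}(\nabla W_k)(x/\rho)$. Denote its position at time $t_k$ by $\rho y_k$. Its initial and final
states are
$$
\big(\rho y_{n+1},\,\rho\tau^{-1}(y_n-y_{n+1})\big)\qquad\mbox{and}\qquad
\big(\rho y_0,\,\rho\tau^{-1}(y_0-y_1)\big).
$$
As long as $y_k\in[-8B,8B]^d$, the law of motion is exactly \eqref{rec}.

Take the initial function $f_*(x/\rho,\tau\xi/\rho)$. Trajectories issued from its support stay in the cube
$\rho[-7B,7B]^d$ and have velocities bounded by a constant. If $y_0,y_1\in[0,2]^d$, then all the $y_k$ lie in
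$[-B,B]^d$, and so the value of the transported function at the final state is $y_{n+1}\cdot e_1$. Translation
of the final position by $v=\rho e^{-n}e_1$ adds $e^{-n}e_1$ to both $y_0$ and $y_1$. The map from $(y_0,y_1)$
to the final state has Jacobian of modulus $(\rho^2/\tau)^d$. By Lemma \ref{map}, the square of the $L^2$
distance between the transported function and its translate by $v$ is at least $c(\rho^2/\tau)^d$. This is so
even if we integrate only over the final states with $y_0,y_1\in[0,1]^d$.

Now replace the jumps with the smooth potential
$$
\rho^2\tau^{-1}\sum_{k=1}^n\phi_k(t)W_k(x/\rho),
$$
where $\phi_k\ge0$ is a smooth function with integral 1 supported near $t_k$. As the supports shrink, the
positions converge uniformly in $t$, and the time one map and its inverse converge locally uniformly. We fix
the supports so small that the trajectories in question stay in $\rho[-8B,8B]^d$ and the above lower bound
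holds with $c/2$. The velocities remain bounded by a constant.

Next we take many traps. Given $0<\mu\le1$, put
$$
\rho=\mu\,n^{-\max\{1,2r/d\}},\qquad N=\big\lceil n^{\max\{d-2r,0\}}\big\rceil.
$$
Then $N\rho^d$ is comparable to $\mu^dn^{-2r}$, and $N(\rho^2n)^d$ is comparable to $\mu^{2d}n^{-2\nu}$. Translate
the trap to $N$ disjoint cubes of side $18B\rho$; they fit in a cube of side $\const\mu$. Let $V_{\mu,n}$ and
$f_{\mu,n}$ be the sums of the translated potentials and initial functions. We have
\begin{gather}
\int_0^1\|V_{\mu,n}\|_{L^\infty}\,dt\le\const n^2\rho^2\le\const\mu^2,\qquad
\int_0^1\|\nabla V_{\mu,n}\|_{L^\infty}\,dt\le\const n^2\rho\le\const\mu n,\label{V1}\\
\int_0^1\|\nabla^2V_{\mu,n}\|_{L^r}\,dt\le\const n^2(N\rho^d)^{1/r}\le\const\mu^{d/r},\label{V2}\\
\|f_{\mu,n}\|_{L^\infty}\le\const,\qquad
\|\nabla f_{\mu,n}\|_{L^1}\le\const N(\rho^2n)^d\rho^{-1}\le\const\mu^d.\label{f1}
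\end{gather}

Finally, we combine infinitely many scales. Let $\mu_1=1$. When $\mu_j$ has been defined, choose $n_j$ larger
than its predecessors and put $\hbar_j=e^{-n_j/3}$ and $\mu_{j+1}=\hbar_j$. We require that $\hbar_j\le\mu_j/2$;
one more largeness condition on $n_j$ will appear below. Place the systems with parameters $(\mu_j,n_j)$ in
disjoint cubes inside a fixed ball, and let $V$ and $f$ be the sums of their potentials and initial functions.
By \eqref{V1}--\eqref{f1}, $V$ and $f$ belong to the required classes. Let $K$ be the union of the supports of
the initial functions. Each trajectory issued from $K$ remains in its own trap, where $V$ is smooth. So these
trajectories form a bundle.

Denote translation by $v$ in the variable $x$ by a subscript $v$. Let $v$ be the vector associated with the
$j$th system, so that $|v|\le\hbar_j^3$. By construction,
\begin{equation}
\label{osc}
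\|f(1)_v-f(1)\|_{L^2}\ge c_1\mu_j^dn_j^{-\nu},\qquad c_1>0.
\end{equation}
We use the second inequality in \eqref{V1} for the first $j$ systems and the first one for the others. This gives
$$
\int_0^1\|V_v-V\|_{L^\infty}\,dt\le\const\big(|v|n_j+\mu_{j+1}^2\big)\le\const\hbar_j^2.
$$
By Duhamel's formula, for $\hbar=\hbar_j$ the propagators of $V_v$ and $V$ differ in norm by at most
$\const\hbar_j$. Also $\|f_v-f\|_{L^2}\le\const\hbar_j$ by \eqref{bv}. Since $f^\hbar(1)_v$ is the quantum
evolution of $f_v$ under $V_v$, we obtain
$$
\big\|f^{\hbar_j}(1)_v-f^{\hbar_j}(1)\big\|_{L^2}\le C_1\hbar_j.
$$
Comparison with \eqref{osc} shows that
$$
2\big\|f^{\hbar_j}(1)-f(1)\big\|_{L^2}\ge c_1\mu_j^dn_j^{-\nu}-C_1\hbar_j.
$$
The constants $c_1$ and $C_1$ do not depend on the choice of the sequence $\{n_j\}$, and $\mu_j$ is fixed
before $n_j$. So we can take $n_j$ so large that the right-hand side is at least
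$2\omega(\hbar_j)(n_j/3)^{-\nu}$. $\bl$

\medskip

{\bf Proof of Lemma \ref{map}.} We choose the phases independently and uniformly in $[0,2\pi]$, as in
Pierrehumbert's model of mixing \cite{Pi}. By Fubini's theorem, it suffices to bound from below the expectation
of the integrand for fixed $(y_0,y_1)$.

The density of the random variable $\cos\theta_k$ belongs to $L^{3/2}(-1,1)$. Hence for $u\in\R$ and $b\ne0$,
\begin{equation}
\label{sin}
{\mathbb E}\,|\sin(u+b\cos\theta_k)|^{-1/4}\le\const\Big(\int_{-1}^1|\sin(u+bt)|^{-3/4}\,dt\Big)^{1/3}
\le C_0\big(1+|b|^{-1/4}\big)
\end{equation}
with an absolute constant $C_0\ge1$. Put $A=(2C_0)^4$.

Let $y'_k$ be the sequence with the translated initial values, let $u_k=n(y_k'-y_k)/2$, and let
$s_k=|\sin u_k|$. For $1\le k<n$,
$$
u_{k+1}=-u_{k-1}+A\sin u_k\,\cos\big(\theta_k+n(y_k+y_k')/2\big).
$$
Here $u_{k-1}$, $u_k$, $y_k$, and $y_k'$ depend only on $\theta_1,\dots,\theta_{k-1}$. Conditioning on these
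phases and using \eqref{sin}, we get
$$
{\mathbb E}\,s_{k+1}^{-1/4}\le C_0+\tfrac12{\mathbb E}\,s_k^{-1/4}.
$$
Since $s_1\ge e^{-n}/2$, it follows that ${\mathbb E}\,s_n^{-1/4}\le2C_0+2^{2-n}e^{n/4}\le2C_0+4$. By Jensen's
inequality, ${\mathbb E}\,s_n^2\ge(2C_0+4)^{-8}$. At the last step,
$$
y'_{n+1}-y_{n+1}=-(y'_{n-1}-y_{n-1})+2\sin u_n\,\cos\big(\theta_n+n(y_n+y_n')/2\big).
$$
Averaging first in $\theta_n$, we find that ${\mathbb E}\,|y'_{n+1}-y_{n+1}|^2\ge2\,{\mathbb E}\,s_n^2$. $\bl$

\section{\bf Open problems}

Our upper and lower estimates do not meet in the following cases.

\medskip

{\bf Problem 1.} Let $r>\max\{1,d/2\}$. The best exponent of $|\log\hbar|^{-1}$ in Theorem \ref{mix} lies
between $r$ and $2r-d/2$. Is it equal to $2r-d/2$?

\medskip

{\bf Problem 2.} Let $r=1$ and $d\ge2$. Letting $r$ tend to 1 in Theorem \ref{low}, we see that the best
exponent in Theorem \ref{mix} lies between $1/2$ and $1$. What is its value?

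\medskip

{\bf Problem 3.} Can the potential in Theorem \ref{low} be chosen independent of time if $d\ge2$?

\end{document}
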